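\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\kb}{\bar{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Vector group structures on del Pezzo quintics]
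{Vector group structures on del Pezzo quintics\\ via commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz, Kishimoto and Montero classified the actions of vector groups with an
open orbit on smooth quintic del Pezzo varieties over a field of characteristic
zero. We give a short proof of their theorem by linear algebra in the
$5$-dimensional space of quadrics containing the variety. One argument gives
uniqueness in dimensions $4$, $5$ and $6$, directly over the base field. The same
method recovers their classification for terminal threefolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero with algebraic closure $\kb$. A
\emph{vector group structure} on a $k$-variety $X$ is a faithful action of a
group $\UU\cong\mathbb{G}_{a,k}^{n}$ with a dense open orbit. Two structures are
\emph{equivalent} if they correspond under a $k$-automorphism of $X$ and a
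$k$-isomorphism of the groups. Hassett and Tschinkel \cite{HT99} showed that the
structures on a projective space are governed by finite local algebras, and are
far from unique. Other Fano varieties are more rigid. Over $\mathbb{C}$, Fu and
Hwang \cite{HF14} proved uniqueness for all other Fano manifolds of Picard rank
one whose variety of minimal rational tangents is smooth, using the
Cartan--Fubini extension theorem.

A \emph{quintic del Pezzo variety} of dimension $n$ is a projective $k$-variety
$X$ such that $X_{\kb}$ is integral, has at most terminal singularities, and
satisfies $-K_{X_{\kb}}=(n-1)H$ for an ample Cartier class $H$ with $H^{n}=5$. By
Fujita's classification \cite{Fuj81}, if $X$ is smooth and $n\geq3$, then
$X_{\kb}$ is a section of the Grassmannian $\G(2,5)\subset\PP^{9}$ by a linear
subspace of codimension $6-n$. For $n\geq4$ and $k=\mathbb{C}$, existence and
uniqueness of a vector group structure follow from \cite{HF14,HF18,HF20}. The
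general case is the main theorem of Dubouloz, Kishimoto and Montero, and our
purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1]{DKM}}]\label{thm:smooth}
Let $X$ be a smooth quintic del Pezzo $k$-variety of dimension $n$.

1) Suppose that $n=6$. Then $X$ carries a vector group structure exactly when
$X(k)\neq\emptyset$. In that case $X\cong\G(2,5)$, and any two structures on $X$
are equivalent.

2) Suppose that $n=4$ or $5$. Then $X$ is isomorphic to every smooth section of
$\G(2,5)\subset\PP_{k}^{9}$ by a linear subspace of codimension $6-n$. It carries
a vector group structure, and any two structures on $X$ are equivalent.
\end{thm}

The proof in \cite{DKM} treats each dimension separately. It follows $k$-forms
and group actions along Sarkisov links to quadrics and to $\PP^{4}$. On the way it
uses Blanchard's lemma, the spinor bundle, descriptions of automorphism groups,
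and the classifications of vector group structures on quadrics \cite{Sha09} and
on $\PP^{4}$ \cite{HT99}. We also start from Fujita's classification, but we use
none of these tools and no earlier existence or uniqueness theorem for vector
group structures. A structure on $X$ gives a space $\uu$ of commuting nilpotent
endomorphisms of the space $V$ of quadrics containing $X$. The key point
(Proposition \ref{prop:unique}) is that $\uu^{2}=0$, essentially because a general
tangent space of $X$ is spanned by matrices of rank one. The space $\uu$ is then
conjugate to this tangent space, and uniqueness follows.

Theorem \ref{thm:smooth} is proved in Sections 1--3. As a supplement, we show
that the method also gives the companion result on threefolds.

\begin{thm}[{\cite[Theorem 2]{DKM}}]\label{thm:terminal}
A terminal quintic del Pezzo threefold $X$ carries a vector group structure
exactly when the singular locus of $X_{\kb}$ consists of three ordinary double
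points. The structure is then unique up to equivalence. The isomorphism classes
of these threefolds correspond bijectively to the $\mathrm{PGL}_{2}(k)$-orbits of
smooth subschemes of length three of $\PP_{k}^{1}$.
\end{thm}

Several ingredients come from earlier work. The descent of $H$ is due to Kuznetsov
and Prokhorov \cite[Lemma 3.1 and Remark 3.4]{KPa}. Recovering the Grassmannian
from the quadrics is a classical device, familiar from the work of Gushel and
Mukai; see \cite[\S2]{IKTT} for smooth threefolds over an arbitrary base. Lemma
\ref{lem:normal} is a case of Kronecker's normal form for pencils (compare
\cite{DD}), and the conic of kernels in its proof also appears in \cite{DKM}. Our
standard actions are, up to notation, those written out in \cite[\S3.1]{DKM}. The
passage from a cyclic module to a local algebra is the idea behind the
correspondence of \cite{HT99}, and a related reduction to commutative
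multiplications was carried out for flag varieties by Devyatov \cite{Dev15}.

Section 1 fixes notation and constructs the standard structures. Section 2 puts
$X$ in normal form over $k$. Sections 3 and 4 prove Theorems \ref{thm:smooth} and
\ref{thm:terminal} respectively.

\section{Preliminaries}

Throughout, $V$ is a vector space of dimension $5$, a \emph{plane} in $V$ is a
vector subspace of dimension $2$, and $\PP(W)$ is the space of one-dimensional
subspaces of $W$. We fix a volume form, so that $\Lambda^{5}V\cong k$ and
$\Lambda^{4}V^{\vee}\cong V$.

\subsection{Grassmannians}\label{sub:grass}

For a space $L\subset\Lambda^{2}V^{\vee}$ of skew-symmetric forms, the linear
section
\[
X_{L}=\G(2,V)\cap\PP(L^{\perp})\subset\PP(\Lambda^{2}V)
\]
parametrizes the planes $E\subset V$ which are \emph{isotropic}, that is, on which
every form of $L$ vanishes. Its tangent space at $E$ is
\begin{equation}\label{eq:tangent}
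T_{E}X_{L}=\{\tau\in\Hom(E,V/E)\mid s(\tau e,e')+s(e,\tau e')=0
\text{ for all }s\in L\text{ and }e,e'\in E\}.
\end{equation}
Each $s$ imposes one linear condition, which is trivial exactly when
$E\subset\Ker s$.

The ideal of $\G(2,V)$ is generated by the Pl\"ucker quadrics
$q_{v}(\xi)=v\wedge\xi\wedge\xi$, $v\in V$, and its homogeneous coordinate ring is
Cohen--Macaulay. Suppose that $X_{L}$ has dimension $n=6-\dim L\geq3$. A basis of
$L$ is then a regular sequence, so the minimal free resolution of this ring
restricts to that of $X_{L}$ (see \cite[Proposition 1.1.5 and Theorem
3.4.1]{BH}). Hence $X_{L}\subset\PP(L^{\perp})=\PP^{n+3}$ is nondegenerate and
linearly normal, and $v\mapsto q_{v}|_{L^{\perp}}$ is an isomorphism from $V$ onto
the space of quadrics containing $X_{L}$, which generates its ideal. The
assumption on the dimension always holds when $\dim L\leq2$: since
$\mathcal{O}(1)$ generates $\Pic\G(2,V)$, hyperplane sections are prime divisors.

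\subsection{Vector groups}\label{sub:groups}

For a vector group structure, the stabilizer of a geometric point of the open
orbit fixes the whole orbit by commutativity, and so is trivial. The open orbit is
therefore a $\UU$-torsor. By the additive Hilbert Theorem 90, it has a $k$-point.

A vector subgroup $\UU$ of $\mathrm{PGL}(V)$ lifts along the isogeny
$\mathrm{SL}(V)\to\mathrm{PGL}(V)$. Thus $\UU=\exp(\uu)$, where its Lie algebra
$\uu\subset\End(V)$ is a space of commuting nilpotent endomorphisms. If $\UU$
defines a structure on $X_{L}$ and $E$ is a $k$-point of the open orbit, the
differential of the orbit map is an isomorphism
\begin{equation}\label{eq:theta}
\theta:\uu\stackrel{\cong}{\longrightarrow}T_{E}X_{L},\qquad
u\mapsto(u|_{E}\bmod E).
\end{equation}

Given a decomposition $V=E\oplus F$, we identify $V/E$ with $F$. We regard
elements of $\Hom(E,F)$ as endomorphisms of $V$ which vanish on $F$.

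\begin{lem}\label{lem:standard}
Suppose that $X_{L}$ is geometrically integral and that $V=E\oplus F$, where $E$
and $F$ are isotropic of dimensions $2$ and $3$. Put
$T=T_{E}X_{L}\subset\Hom(E,F)$. Then the group $1+T$ defines a vector group
structure on $X_{L}$, which we call the \emph{standard} one.
\end{lem}

\begin{proof}
The planes complementary to $F$ are the graphs $(1+\tau)E$ with
$\tau\in\Hom(E,F)$. Since $E$ and $F$ are isotropic, \eqref{eq:tangent} shows that
such a graph is isotropic exactly when $\tau\in T$. As
$(1+\tau)(1+\tau')=1+\tau+\tau'$, the set $1+T$ is a vector group. It acts simply
transitively on this open subset of $X_{L}$, and so preserves its closure $X_{L}$.
\end{proof}

\section{Linear sections of $\G(2,5)$ and their forms}

\subsection{The space of quadrics}

We use two standard facts on a quintic del Pezzo variety $X$. First,
$\Pic(X_{\kb})$ is torsion free, as for any Fano variety with terminal
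singularities \cite[Proposition 2.1.2]{IP}. Second, the obstruction for a Galois
invariant very ample class $D$ to come from $\Pic(X)$ is an element
$\beta(D)\in\mathrm{Br}(k)$ which is additive in $D$, is killed by $h^{0}(D)$, and
vanishes if $X(k)\neq\emptyset$ \cite[\S2.1]{KPa}.

\begin{prop}\label{prop:model}
Let $X$ be a quintic del Pezzo $k$-variety of dimension $n\geq3$ such that
$X_{\kb}$ is a section of $\G(2,5)$ by a linear subspace of codimension $6-n$. If
$n=6$, assume that $X(k)\neq\emptyset$. Then $X\cong X_{L}\subset\G(2,V)$ for some
$V$ and $L$ defined over $k$, with $\dim L=6-n$, in such a way that $\Aut(X)$ acts
through a homomorphism of $k$-groups $\Aut(X)\to\mathrm{PGL}(V)$.
\end{prop}

\begin{proof}
Write $X_{\kb}=X_{L_{0}}\subset\G(2,V_{0})$. Since $\Pic(X_{\kb})$ is torsion
free, $H$ is determined by the canonical class. It is therefore invariant under
the Galois group and under automorphisms, and by adjunction it is the hyperplane
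class. The element $\beta(H)$ is killed by $n-1$, because the canonical class is
defined over $k$, and by $h^{0}(H)=n+4$. These integers are coprime for $n\leq5$,
and for $n=6$ there is a $k$-point. So $\beta(H)=0$, and $H$ gives an embedding
$X\subset\PP_{k}^{n+3}$ in which $\Aut(X)$ acts by projective transformations.

Let $V$ be the $k$-vector space of quadrics containing $X$. Then $\Aut(X)$ acts on
$\PP(V)$, and $V_{\kb}=V_{0}$ by \S\ref{sub:grass}. At a smooth point $x$, the
differentials of these quadrics span the conormal space, which has dimension $3$.
Hence
\[
\gamma(x)=\{q\in V\mid q\text{ is singular at }x\}
\]
defines an $\Aut(X)$-equivariant $k$-morphism from the smooth locus of $X$ to
$\G(2,V)$. Let $x=[\xi]$ be a smooth $\kb$-point, corresponding to a plane
$E\subset V_{0}$. For $v\in E$ we have $v\wedge\xi=0$, so $q_{v}$ is singular at
$x$. Thus $\gamma(x)=E$. The embedding $X_{\kb}\subset\G(2,V_{0})$ therefore agrees
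with $\gamma$ on a dense open subset, so it is defined over $k$ and equivariant.
Take for $L$ the space of linear forms vanishing on its image.
\end{proof}

\subsection{Smooth sections of codimension at most $2$}

\begin{lem}\label{lem:normal}
Suppose that $\dim L\leq2$ and that $X_{L}$ is smooth. Then $V$ has coordinates
$x_{1},x_{2},y_{0},y_{1},y_{2}$ over $k$ in which $L$ is $0$,
$\langle s_{1}\rangle$ or $\langle s_{1},s_{2}\rangle$, where
\[
s_{1}=x_{1}\wedge y_{0}+x_{2}\wedge y_{1},\qquad
s_{2}=x_{1}\wedge y_{1}+x_{2}\wedge y_{2}.
\]
\end{lem}

\begin{proof}
Every nonzero $r\in L_{\kb}$ has rank $4$. Otherwise $\Ker r$ has dimension $3$
and contains a plane isotropic for the remaining generator of $L_{\kb}$, if there
is one. By \eqref{eq:tangent}, this plane would be a singular point. This settles
the case $\dim L\leq1$.

Let now $s,s'$ be a basis of $L$. For $(\lambda,\mu)\neq(0,0)$, the kernel of
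$\lambda s+\mu s'$ is spanned by
\[
(\lambda s+\mu s')\wedge(\lambda s+\mu s')
=\lambda^{2}f_{2}-\lambda\mu f_{1}+\mu^{2}f_{0}\in\Lambda^{4}V^{\vee}=V.
\]
We claim that the vectors $f_{0},f_{1},f_{2}$ so defined are independent. If not,
the product map $\Sym^{2}L\to\Lambda^{4}V^{\vee}$ has a kernel. As binary quadratic
forms split over $\kb$, we get $r\wedge r'=0$ for some nonzero $r,r'\in L_{\kb}$.
These form a basis, since $r\wedge r\neq0$. Contraction with a generator $v$ of
$\Ker r$ gives $r\wedge r'(v,\cdot)=0$, whence $r'(v,\cdot)=0$ because $r$ has rank
$4$. So $L_{\kb}$ is a pencil of forms on the $4$-dimensional space
$V_{\kb}/\langle v\rangle$. Its Pfaffian has a nontrivial zero, a contradiction.

Expanding the identity
$(\lambda s+\mu s')(\cdot,\lambda^{2}f_{2}-\lambda\mu f_{1}+\mu^{2}f_{0})=0$ gives
\[
s(\cdot,f_{2})=s'(\cdot,f_{0})=0,\qquad
x_{1}:=s(\cdot,f_{0})=s'(\cdot,f_{1}),\qquad
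x_{2}:=s(\cdot,f_{1})=s'(\cdot,f_{2}).
\]
By these relations and skew-symmetry, $x_{1}$ and $x_{2}$ vanish on all the
$f_{j}$. They are independent since $\Ker s=\langle f_{2}\rangle$. Complete them to
a coordinate system by forms $y_{i}$ with $y_{i}(f_{j})=\delta_{ij}$. The $f_{j}$
lie in the kernels of $s-s_{1}$ and $s'-s_{2}$, so
$s=s_{1}+a\,x_{1}\wedge x_{2}$ and $s'=s_{2}+b\,x_{1}\wedge x_{2}$ with $a,b\in k$.
It remains to replace $y_{0}$ by $y_{0}+ax_{2}$ and $y_{2}$ by $y_{2}-bx_{1}$.
\end{proof}

\section{Vector group structures on smooth quintic del Pezzo varieties}

\subsection{The standard structure}\label{sub:standard}

Let $X=X_{L}$ be a smooth section of dimension $n\in\{4,5,6\}$, in the coordinates
of Lemma \ref{lem:normal}, and let $e_{1},e_{2},f_{0},f_{1},f_{2}$ be the
corresponding basis of $V$. The subspaces $E=\langle e_{1},e_{2}\rangle$ and
$F=\langle f_{0},f_{1},f_{2}\rangle$ are isotropic. Lemma \ref{lem:standard} thus
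gives a structure $1+T_{n}$ on $X$, where $T_{n}=T_{E}X$. Writing
$\tau e_{1}=\sum a_{j}f_{j}$ and $\tau e_{2}=\sum b_{j}f_{j}$, we read from
\eqref{eq:tangent} that
\[
T_{4}=\{b_{0}=a_{1},\ b_{1}=a_{2}\}\ \subset\ T_{5}=\{b_{0}=a_{1}\}\ \subset\
T_{6}=\Hom(E,F).
\]

\begin{lem}\label{lem:tangent}
We have $T_{n}e=F$ for every nonzero $e\in E$, and $T_{n}$ is spanned by maps of
rank one.
\end{lem}

\begin{proof}
Put $a_{3}=b_{2}$, so that $a_{0},\ldots,a_{3}$ are coordinates on $T_{4}$. For
$\tau\in T_{4}$ we have
$\tau(\lambda e_{1}+\mu e_{2})=\sum_{j=0}^{2}(\lambda a_{j}+\mu a_{j+1})f_{j}$. For
$(\lambda,\mu)\neq(0,0)$, the three coefficients are independent linear forms in
the $a_{j}$, which proves the first assertion. The rank one maps given by
$(a_{0},\ldots,a_{3})=(1,c,c^{2},c^{3})$, $c\in k$, span $T_{4}$. To span $T_{5}$
and then $T_{6}$, add the rank one maps $x_{1}\otimes f_{2}$ and
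$x_{1}\otimes f_{1}$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\UU\subset\mathrm{PGL}(V)$ be a subgroup which defines a vector group
structure on $X$. Then $\UU$ is conjugate to $1+T_{n}$ by a $k$-automorphism of
$X$.
\end{prop}

\begin{proof}
The standard open orbit is an affine space and $k$ is infinite, so the two open
orbits have a common $k$-point. After conjugating $\UU$ by an element of
$1+T_{n}$, we may assume that this point is $E$. Write $\UU=\exp(\uu)$ and let
$\theta:\uu\to T_{n}$ be the isomorphism \eqref{eq:theta}. By Lemma
\ref{lem:tangent},
\begin{equation}\label{eq:generate}
V=E+\uu e\quad\text{for every nonzero }e\in E.
\end{equation}
Let $F'=\uu V$ be the sum of the images of the elements of $\uu$.

\smallskip
\emph{Step 1: $V=E\oplus F'$.} Otherwise $E$ has a basis $e,e'$ with $e'\in F'$,
and $V=ke+F'$. Let $A=k\oplus\mm\subset\End(V)$ be the commutative local algebra
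generated by $\uu$. By Nakayama's lemma $V=Ae$. An element of $A$ which kills $e$
kills $Ae$, so $a\mapsto ae$ identifies $A$ with $V$. Under this identification
$E=\langle1,z\rangle$ for some $z\in\mm$. Since $\uu\subset\mm$ and
$\dim\mm=4\leq n=\dim\uu$, we have $n=4$ and $\uu=\mm$. Now \eqref{eq:generate},
applied to $z$, gives $A=k+Az$, and so $A=k[z]$.

As $\exp(\mm)=1+\mm$, the plane $\langle a,az\rangle$ belongs to $X$ for every
invertible $a\in A$. By density, $s_{1}(a,az)=0$ for all $a\in A$. Polarizing gives
$s_{1}(az,b)=s_{1}(a,bz)$, whence $s_{1}(z^{i},z^{j})=s_{1}(1,z^{i+j})$. So the
nonzero skew-symmetric form $s_{1}$ is symmetric, which is absurd.

\smallskip
\emph{Step 2: $\uu F'=0$.} By Lemma \ref{lem:tangent}, it suffices to show that
$uF'=0$ when $\theta(u)$ has rank one. Let $e$ span the kernel of $\theta(u)$. Then
$ue\in E\cap F'=0$, while $F'=\uu e$ by \eqref{eq:generate} and Step 1. Hence
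$uF'=u\,\uu e=\uu\,ue=0$.

\smallskip
\emph{Step 3: conjugation.} Let $g\in\mathrm{GL}(V)$ be the identity on $E$ and, on
$F'$, the projection $F'\to F$ along $E$. For $u\in\uu$, the endomorphism
$gug^{-1}$ agrees with $\theta(u)$ on $E$, and it vanishes on $F$ by Step 2. Thus
$g\UU g^{-1}=1+T_{n}$. Since $gE=E$, the map $g$ sends the orbit $\UU\cdot E$ onto
$(1+T_{n})\cdot E$. Both orbits are dense in $X$, so $g$ is an automorphism of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

A variety with a vector group structure has a $k$-point by \S\ref{sub:groups}, so
for $n=6$ we may assume that $X(k)\neq\emptyset$. By Fujita's classification and
Proposition \ref{prop:model}, $X\cong X_{L}$ with $\dim L=6-n$, and every vector
group structure on $X$ is given by a subgroup of $\mathrm{PGL}(V)$. By Lemma
\ref{lem:normal}, all smooth linear sections of codimension $6-n$ are isomorphic
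over $k$. A structure on $X$ exists by \S\ref{sub:standard}, and it is unique up to
equivalence by Proposition \ref{prop:unique}. \qed

\section{Vector group structures on terminal quintic del Pezzo threefolds}

Let $X$ be a terminal quintic del Pezzo threefold. Its singularities are
Gorenstein, hence are isolated hypersurface singularities \cite[Theorem
1.1]{Re83}. The class $H$ embeds $X_{\kb}$ as a nondegenerate subvariety of
$\PP^{6}$ \cite[\S2.1]{KPb}. This subvariety is not a cone, since a vertex would
have embedding dimension $6$. By \cite[Theorem 1.2(v)]{KPb}, a quintic del Pezzo
threefold over $\kb$ which is not a cone is a complete intersection
$\G(2,5)\cap\PP^{6}$. So Proposition \ref{prop:model} applies, and we write
$X=X_{L}$ with $\dim L=3$.

\subsection{Trinodal threefolds}

In what follows, $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{example}\label{ex:YK}
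Let $K$ be an \'etale $k$-algebra of degree $3$. Put $E=\Ker(\Tr:K\to k)$, $F=K$ and
$V=E\oplus F$. Let $Y_{K}\subset\G(2,V)$ be the section defined by the forms
\[
((e,f),(e',f'))\mapsto\Tr(c(ef'-e'f)),\qquad c\in K.
\]
Over $\kb$, let $f_{1},f_{2},f_{3}$ be the standard basis of $F_{\kb}=\kb^{3}$, and
consider the vectors $e_{1}=(0,1,-1)$, $e_{2}=(-1,0,1)$, $e_{3}=(1,-1,0)$ of
$E_{\kb}$. The bivectors annihilated by the above forms are
\[
\xi=w\,e_{1}\wedge e_{2}+\sum t_{i}\,e_{i}\wedge f_{i}+\sum z_{i}\,f_{j}\wedge f_{l},
\]
and the equation $\xi\wedge\xi=0$ reads
\[
wz_{i}=t_{j}t_{l},\qquad t_{1}z_{1}=t_{2}z_{2}=t_{3}z_{3}.
\]
The charts $w=1$ and $t_{i}=1$ are affine $3$-spaces, the chart $z_{i}=1$ is the
cone $\{t_{j}z_{j}=t_{l}z_{l}\}\subset\mathbb{A}^{4}$, and they all meet
$\{w\neq0\}$. So $Y_{K}$ is a quintic del Pezzo threefold with exactly three
ordinary double points over $\kb$. These are the planes
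$\langle f_{j},f_{l}\rangle$, which are the maximal ideals of $K\otimes\kb$. Hence
$\Sing Y_{K}\cong\Spec K$.

The subspaces $E$ and $F$ are isotropic, and $T_{E}Y_{K}$ consists of the
multiplication maps $e\mapsto te$, $t\in K$. We give $Y_{K}$ the standard structure
of Lemma \ref{lem:standard}.
\end{example}

\begin{prop}\label{prop:exist3}
If $X_{\kb}$ has three singular points, then $X$ carries a vector group structure.
\end{prop}

\begin{proof}
We first work over $\kb$. By \eqref{eq:tangent}, the singular points are the
isotropic planes contained in the kernel of some $r\in L$ of rank $2$. For a given
$r$ they form a linear subspace of $\G(2,\Ker r)\cong\PP^{2}$, so there is at most
one. Hence $L$ contains pairwise non-proportional forms $r_{1},r_{2},r_{3}$ of rank
$2$. Let $N_{i}=\Ker r_{i}$.

Recall that $X$ is an integral threefold spanning $\PP^{6}$. If $N_{j}+N_{l}$ lay in
a hyperplane $W$, then $r_{j}$ and $r_{l}$ would vanish on $W$, and $X$ would
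contain a hyperplane section of $\G(2,W)\subset\PP^{5}$. This is impossible, so
$f_{i}=r_{j}\wedge r_{l}\in V$ is nonzero and spans $N_{j}\cap N_{l}$. In particular
$ar_{j}+br_{l}$ has rank $4$ for $ab\neq0$, and the $r_{i}$ form a basis of $L$.
Next, $f_{i}\notin N_{i}$, for otherwise $X$ would contain the $\PP^{3}$ of planes
through $f_{i}$. As $f_{j},f_{l}\in N_{i}$, the $f_{i}$ are independent and span an
isotropic subspace $F$. This subspace is the image of
$\Sym^{2}L\to\Lambda^{4}V^{\vee}=V$, so it is defined over $k$.

Some isotropic plane is complementary to $F$ over $\kb$. Otherwise the form of rank
$2$ with kernel $F$ would vanish on $X$ and so belong to $L_{\kb}$, and every plane
in $F$ would be a singular point. Since $F$ is isotropic, the isotropic complements
are cut out by affine-linear equations in the affine space of all complements of
$F$. So one of them is defined over $k$, and Lemma \ref{lem:standard} applies.
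\end{proof}

\begin{prop}\label{prop:unique3}
For every vector group structure on $X$, there are an \'etale $k$-algebra $K$ of
degree $3$ and an equivariant isomorphism $X\cong Y_{K}$.
\end{prop}

\begin{proof}
Let $\UU=\exp(\uu)$, $E$ and $\theta:\uu\to T=T_{E}X$ be as in \S\ref{sub:groups},
and put $F=\uu V$. These are all defined over $k$. In the first two steps we extend
scalars to $\kb$.

\smallskip
\emph{Step 1: the lines through $E$.} The scheme $\Sigma$ of lines on $X$ through
$E$ is the intersection of $\PP(T)\cong\PP^{2}$ with the Segre threefold of rank one
maps in $\PP(\Hom(E,V/E))$, which has degree $3$. Let $\ell$ be such a line. It
avoids the singular points, because these are fixed by $\UU$ and $X$ is not a cone.
Its normal bundle $\mathcal{N}$ has degree $0$ and is generated at $E$ by the
sections coming from $\uu$, so it is trivial. Thus
$H^{0}(\ell,\mathcal{N}(-1))=0$, and $\Sigma$ consists of three reduced points
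$[\tau_{i}]$, corresponding to lines $\ell_{i}$.

The $\tau_{i}$ form a basis of $T$, their kernels $\langle e_{i}\rangle$ are
distinct, and their images span $V/E$. Indeed, $\Sigma$ is defined by $2\times2$
minors, and it would contain a line or a conic if one of these properties failed.

\smallskip
\emph{Step 2: $V=E\oplus F$ and $\uu F=0$.} Since
$h^{0}(\ell_{i},\mathcal{N})=2<\dim\uu$, the vector field of some nonzero
$u_{i}\in\uu$ is everywhere tangent to $\ell_{i}$. We scale it so that
$\theta(u_{i})=\tau_{i}$. The one-parameter group of $u_{i}$ preserves $\ell_{i}$.
So $u_{i}$ preserves the intersection $\langle e_{i}\rangle$ and the sum $W_{i}$ of
the planes parametrized by $\ell_{i}$; here $W_{i}/E$ is the image of $\tau_{i}$.
Being nilpotent, $u_{i}$ kills $e_{i}$.

We have $V=E+F$, and $F\neq V$ by nilpotency. If $E\cap F\neq0$, then $F$ is a
hyperplane which misses some $e_{i}$. By Nakayama's lemma, $e_{i}$ generates $V$
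over the commutative algebra generated by $\uu$. Then $u_{i}e_{i}=0$ forces
$u_{i}=0$, a contradiction. So $V=E\oplus F$, and $F$ has a basis of vectors $f_{i}$
spanning $W_{i}\cap F$. The nilpotent map $u_{i}$ preserves $\langle f_{i}\rangle$,
so $u_{i}f_{i}=0$. For $m\neq i$, the vector $u_{m}e_{i}$ is a nonzero multiple of
$f_{m}$, and $u_{i}u_{m}e_{i}=u_{m}u_{i}e_{i}=0$. Hence $\uu F=0$, that is,
$\uu=T\subset\Hom(E,F)$.

\smallskip
\emph{Step 3: the algebra $K$.} The Galois group permutes the three subspaces
$\langle f_{i}\rangle$. So the $k$-endomorphisms of $F$ which preserve each of them
form an \'etale algebra $K$ of degree $3$. Both $F$ and $T$ are free $K$-modules of
rank one, as one checks over $\kb$. Identify $F$ with $K$, and let $\tau:E\to K$
generate $T$. The three coordinates of $\tau$ over $\kb$ have kernels
$\langle e_{i}\rangle$, so they are pairwise independent. Hence $\tau$ is
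injective, with image $\{f\mid\Tr(cf)=0\}$ for an invertible $c\in K$. The generator
$c\tau$ then identifies $E$ with $\Ker\Tr$ and $T$ with the space of multiplication
maps. This identifies $\UU=1+T$ and the orbit closure $X$ of $E$ with those of
Example \ref{ex:YK}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:terminal}}

The criterion for existence follows from Example \ref{ex:YK} and Propositions
\ref{prop:exist3} and \ref{prop:unique3}. The algebra $K$ in Proposition
\ref{prop:unique3} satisfies $\Spec K\cong\Sing X$, so up to isomorphism it depends
only on $X$. Hence any two structures on $X$ are equivalent, and $K\mapsto Y_{K}$ is
a bijection from isomorphism classes of \'etale algebras of degree $3$ to
isomorphism classes of trinodal quintic del Pezzo threefolds.

Finally, every $\Spec K$ embeds in $\PP_{k}^{1}$, because $k$ is infinite. A
$k$-isomorphism between two smooth subschemes of length three of $\PP_{k}^{1}$
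extends to a unique element of $\mathrm{PGL}_{2}(\kb)$, which is defined over $k$ by
uniqueness. So these isomorphism classes correspond to the
$\mathrm{PGL}_{2}(k)$-orbits of such subschemes. \qed

\end{document}
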